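\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{algo}[thm]{Algorithm}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ohat}{\widehat{\mathcal{O}}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\proet}{\text{\rm pro\'et}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Nm}{Nm}
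\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}

\title{Algorithmic Shafarevich without the Hodge Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{The problem.}

Fix a number field $K$, a finite set $S$ of its primes, and an integer $g\geq 1$. Faltings \cite{Fal} proved that only finitely many abelian varieties of dimension $g$ over $K$ have good reduction outside $S$. Can a machine list them? Equivalently, can one compute from $(g,K,S)$ a bound for their heights?

An affirmative answer also computes the rational points on every curve of genus at least two, by Parshin's construction. No converse is known: the question concerns integral points on moduli spaces of arbitrarily large dimension.

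\tableofcontents

\section{Introduction.}

Alp\"oge and Lawrence \cite{AL} showed that the answer is yes if the Hodge, Tate, and Fontaine--Mazur conjectures all hold. In this paper we remove the Hodge conjecture from that list. We also weaken the Tate conjecture: Tate classes will only need to be \emph{motivated} in the sense of Andr\'e, not algebraic.

The machine of \cite{AL} sieves Galois representations modulo $\ell^N$, and waits until each survivor is accounted for by an abelian variety. The Fontaine--Mazur and Tate conjectures attach a motive to a survivor, and the Hodge conjecture turns that motive into an abelian variety. Without the last step the machine might wait forever. We make no attempt to prove that the abelian variety exists. Instead we compute, from the motive, how large its height can be \emph{if} it exists.

Our two hypotheses are stated in Section \ref{sec:conj}. Conjecture \ref{FM} is the Fontaine--Mazur conjecture, and Conjecture \ref{MT} is the motivated form of the Tate conjecture. We write $h(A)$ for the stable Faltings height.

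\begin{thm}\label{main}
There is a Turing machine $T_{\text{\rm Shafarevich}}$, taking as input $(g,K,S)$ as above and $d\in\Z^+$, such that:
\begin{itemize}
\item If it terminates, it outputs an integer $B$ and a finite list of $g$-dimensional abelian varieties over $K$, each with good reduction outside $S$ and a polarization of degree $d$.
\item Conjecture \ref{MT} implies that any list it outputs is complete up to isomorphism, and that $h(A)\leq B$ for every $g$-dimensional $A/K$ with good reduction outside $S$.
\item Conjectures \ref{FM} and \ref{MT} together imply that it terminates.
\end{itemize}
\end{thm}

For a given input the conjectures are used at just one prime $\ell$, which can be taken to be any prime not lying below $S$.

\begin{cor}\label{cor}
Assume the Fontaine--Mazur and Tate conjectures. Then there are finite-time algorithms that compute the abelian varieties of given dimension and polarization degree over a given number field with good reduction outside a given finite set, and the rational points on a given smooth projective curve of genus at least two over a given number field.
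\end{cor}

The new input is the following unconditional height bound. Motivated maps are defined in Section \ref{sec:conj}; they include all maps induced by algebraic correspondences. Note that the abelian variety is not part of the input.

\begin{thm}\label{height}
There is a finite-time algorithm which, given a smooth projective geometrically connected $X/K$, an integer $r\geq1$, and motivated endomorphisms $\eps_1,\dots,\eps_m$ of $H^{2r-1}(X)(r)$, outputs an integer $B$ with the following property. Suppose that $A/K$ is an abelian variety and that there is a surjective motivated map
\[\gamma\colon H^{2r-1}(X)(r)\longrightarrow H_1(A)\]
with kernel $\bigcap_i\ker\eps_i$. Then $h(A_0)\leq B$ for every $K$-isogeny factor $A_0$ of $A$.
\end{thm}

Roughly, the proof runs as follows.
\begin{itemize}
\item After an isogeny, $\gamma$ maps the integral cohomology of $X$ onto the integral homology of $A$.
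\item A fixed basis of $H^r(X,\Omega^{r-1})$ maps to a spanning set of $\Lie A$. To bound $h(A)$ it is enough to bound the sizes of these vectors at all places.
\item At an archimedean place, the size is controlled by periods of $X$.
\item At a finite place we know nothing about the denominators of the cycles defining $\gamma$. But $\gamma$ is integral on $p$-adic \'etale cohomology, and integral Hodge--Tate theory transfers this to coherent cohomology with an explicit loss.
\item For almost all $p$ the loss is a factor $p^{r/(p-1)}<p$. It then disappears, because the sizes are integral powers of $p$.
\end{itemize}

The sieve modulo $\ell^N$ is that of \cite{AL}, and we use several unconditional subroutines from that paper. The recognition of abelian varieties by their Galois representations, under all three conjectures, goes back to Patrikis, Voloch, and Zarhin \cite{PVZ}. The idea that the Faltings height is determined by the realizations of a motive, through $p$-adic Hodge theory, is due to Kato \cite{Kat} and was developed by Koshikawa \cite{Kos}. Theorem \ref{height} is an effective, one-sided version of that idea. Its $p$-adic part rests on the work of Scholze \cite{Sch}, Bhatt--Morrow--Scholze \cite{BMS}, and \v{C}esnavi\v{c}ius--Koshikawa \cite{CK}.

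Unconditional effective forms of the Shafarevich conjecture are known for special classes, such as abelian varieties of $\GL_2$-type over $\Q$ \cite{vK} and over totally real fields of odd degree \cite{Alp}. For rational points on curves, an unconditional height bound has recently been announced by Alp\"oge and an anonymous collaborator; see the account in \cite[\S2.1]{Asi}. That bound would supersede the second half of Corollary \ref{cor}. We do not use it, and we know no way to deduce Theorem \ref{main} from it.

Two limitations should be stated. First, we do not prove the unconditional effective Shafarevich conjecture. Second, the output of the machine of \cite{AL} is complete whenever that machine halts, whereas the completeness of ours uses Conjecture \ref{MT}. That conjecture is what relates an unknown abelian variety to a known motive with the same Galois representation.

\subsection{Outline of the paper.}

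Section \ref{sec:conj} states the conjectures and derives the two consequences that we need. The main algorithms are in Section \ref{sec:algo}, and Section \ref{sec:proofs} proves Theorem \ref{main} and Corollary \ref{cor}. Everything after that is unconditional. Sections \ref{sec:comp}, \ref{sec:gal}, and \ref{sec:av} supply subroutines. Section \ref{sec:HT} contains the $p$-adic estimates, and Section \ref{sec:height} proves Theorem \ref{height}.

\section{Galois representations attached to motives.}\label{sec:conj}

We regard $K$ as a subfield of $\Qbar\subset\CC$ and put $G_K=\Gal(\Qbar/K)$. Varieties are smooth, projective, and equidimensional. We write $H^i(X)(r)$ for $H^i(X(\CC),\Q(r))$, and a subscript $\ell$ denotes $\otimes_\Q\Q_\ell$. Thus $H^i(X)(r)_\ell$ is \'etale cohomology and carries an action of $G_K$. Frobenius elements are arithmetic. For an abelian variety $A$ of dimension $g$, Poincar\'e and Serre duality give
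\begin{gather*}
H_1(A)=H^{2g-1}(A)(g),\qquad T_pA=H^{2g-1}(A_{\Qbar},\Z_p(g)),\\
\Lie A=H^g(A,\Omega^{g-1}).
\end{gather*}
We put $V_\ell A=H_1(A)_\ell$.

Let $W$ be a variety of dimension $n$ with an ample class $\eta$. The Lefschetz involution $\star$ is given on $H^i(W)$ by cup product with $\eta^{n-i}$ if $i\leq n$, and by the inverse of cup product with $\eta^{i-n}$ if $i\geq n$. Following Andr\'e \cite{And}, a \emph{motivated class} on $X/K$ is a $\Q$-linear combination of classes
\begin{equation}\label{motivated}
\mathrm{pr}_{X*}(\alpha\cup\star\beta).
\end{equation}
Here $Y/K$ is an auxiliary variety, $\alpha$ and $\beta$ are algebraic cycles on $X\times Y$ over $K$, and $\star$ is formed using a product polarization. Algebraic classes are motivated. A \emph{motivated map} $H^i(X)(r)\to H^j(X')(s)$, where $i-2r=j-2s$, is a map induced by a motivated class on $X\times X'$. Such maps are stable under composition \cite[\S2]{And}.

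A motivated map is specified by finitely many equations. Formula \eqref{motivated} makes sense in Betti cohomology for every embedding $\sigma\colon K\to\CC$, in $p$-adic \'etale cohomology for every $p$, and in de Rham and Hodge cohomology over $K$. The resulting realizations are compatible with the Betti--\'etale and Betti--de Rham comparisons. They respect Hodge structures and Galois actions.

\begin{conj}[Fontaine--Mazur \cite{FM}]\label{FM}
An irreducible continuous representation $G_K\to\GL_n(\Q_\ell)$ that is unramified at almost all primes, and potentially semistable at the primes above $\ell$, is a subquotient of some $H^i(X)(r)_\ell$ with $X$ a variety over $K$.
\end{conj}

\begin{conj}[Motivated Tate conjecture]\label{MT}
For every variety $X/K$, the representations $H^i(X)_\ell$ are semisimple, and the $G_K$-invariants of $H^{2r}(X)(r)_\ell$ are spanned by motivated classes.
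\end{conj}

The Tate conjecture over number fields says that these invariants are spanned by algebraic classes. It implies semisimplicity by a theorem of Moonen \cite{Moo}. Hence it implies Conjecture \ref{MT}.

Let $F\subset\Q_\ell$ be the subfield of elements that are algebraic over $\Q$.

\begin{defn}\label{pres}
A \emph{presentation} $M$ consists of a geometrically connected variety $X/K$ with a projective embedding, an integer $r\geq1$, motivated endomorphisms $\eps_1,\dots,\eps_m$ of $H=H^{2r-1}(X)(r)$, and $\Q$-linearly independent elements $w_1,\dots,w_m\in F$. We put
\[\eps=\sum_iw_i\eps_i,\qquad V_\ell(M)=H_\ell/\ker\eps,\qquad N(M)=H\cap\ker\eps=\bigcap_i\ker\eps_i.\]
The \emph{rank} of $M$ is $\dim V_\ell(M)$. We write $B(M)$ for the integer that Theorem \ref{height} attaches to $(X,r,(\eps_i))$.
\end{defn}

A \emph{Weil polynomial} at a prime $v$ of $K$ is a monic polynomial in $\Z[x]$ whose complex roots all have absolute value $\sqrt{\Nm v}$. There are finitely many of each degree, and they can be listed.

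\begin{prop}\label{exists}
Assume Conjectures \ref{FM} and \ref{MT}. Let $\rho\colon G_K\to\GL_{2g}(\Q_\ell)$ be crystalline above $\ell$. Suppose that, for almost all $v$, it is unramified at $v$ and the characteristic polynomial of $\rho(\Frob_v)$ is a Weil polynomial. Then $\rho^{\rm ss}\cong V_\ell(M)$ for some presentation $M$.
\end{prop}

\begin{proof}
Let $\rho_1,\dots,\rho_k$ be the irreducible constituents of $\rho$, with multiplicity. By the two conjectures, $\rho_a$ is a summand of some $H^{i_a}(X_a)(r_a)_\ell$. Comparing weights \cite{Del} gives $i_a=2r_a-1$. Choose $r>\max_a r_a$. Embed the $X_a$ disjointly in a projective space, each with codimension greater than $r$, and let $X$ be the blowup along their union. Then $X$ is geometrically connected. By the blowup formula, $H=H^{2r-1}(X)(r)$ contains $\bigoplus_aH^{2r_a-1}(X_a)(r_a)$ as a summand. So $\rho^{\rm ss}$ is the image of a $G_K$-equivariant idempotent $\eps_0$ of $H_\ell$.

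Let $R\subset\End(H)$ be the $\Q$-algebra of motivated endomorphisms. Conjecture \ref{MT} for $X\times X$ gives $R_\ell=\End_{G_K}(H_\ell)$. The $\Q$-scheme of idempotents of $R$ is smooth, since idempotents lift along nilpotent ideals. By Hensel's lemma its $F$-points are dense in its $\Q_\ell$-points. Take an idempotent $\eps\in R\otimes F$ close to $\eps_0$. Then $u=\eps\eps_0+(1-\eps)(1-\eps_0)$ is close to $1$, hence invertible in $R_\ell$, and $\eps u=u\eps_0$. Thus $H_\ell/\ker\eps\cong\rho^{\rm ss}$. Writing $\eps=\sum w_i\eps_i$ with $\eps_i\in R$ and the $w_i$ linearly independent gives $M$.
\end{proof}

\begin{prop}\label{bounds}
Assume Conjecture \ref{MT}. Let $M$ be a presentation and $A_0/K$ an abelian variety with $V_\ell A_0\cong V_\ell(M)^{\rm ss}$. Then $h(A_0)\leq B(M)$.
\end{prop}

\begin{proof}
We begin with a consequence of Faltings' theorems. Let $P/K$ be an abelian variety and $I\subset H_1(P)$ a subspace such that $I_\ell$ is $G_K$-stable. We claim that $I=H_1(P')$ for an abelian subvariety $P'$ defined over $K$. By \cite{Fal}, $I_\ell$ is the image of some $u\in\End_K(P)\otimes\Q_\ell$. Having image inside $I$ is a $\Q$-linear condition. So $u$ is a $\Q_\ell$-linear combination of elements $u_j\in\End_K(P)$ with image inside $I$, and $P'=\sum_j u_j(P)$ proves the claim.

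Let $H$ and $\eps$ be as in Definition \ref{pres}. Let $f_1,\dots,f_k$ be a basis of the motivated maps $H\to H_1(A_0)$, and put $f=(f_j)\colon H\to H_1(A_0^k)$. By semisimplicity, $H_\ell/\ker\eps\cong V_\ell A_0$. By Conjecture \ref{MT} for $X\times A_0$, the resulting map $H_\ell\to V_\ell A_0$ is a $\Q_\ell$-linear combination of the $f_j$. Therefore $\ker f\subset N(M)$.

The claim applies to $f(N(M))\subset f(H)$ and gives abelian subvarieties $P_2\subset P_1\subset A_0^k$. Put $A=P_1/P_2$. By Poincar\'e reducibility, $P_1\to A$ extends to an element of $\operatorname{Hom}_K(A_0^k,A)\otimes\Q$. Composing it with $f$ gives a surjective motivated map $H\to H_1(A)$ with kernel $N(M)$. Finally, $V_\ell A_0$ is a quotient of $H_\ell/N(M)_\ell\cong V_\ell A$, so $A_0$ is a $K$-isogeny factor of $A$ by \cite{Fal}. Now apply Theorem \ref{height}.
\end{proof}

\section{The main algorithms.}\label{sec:algo}

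Fix $(g,K,S)$ and a prime $\ell$ not lying below $S$, say the least one.

\subsection{$T_{\text{\rm Height}}$.}

Let $\mathcal R_N$ be the set of continuous homomorphisms $\rho_N\colon G_K\to\GL_{2g}(\Z/\ell^N)$ such that:
\begin{itemize}
\item $\rho_N$ is unramified outside $S$ and the primes above $\ell$;
\item at each prime above $\ell$, it prolongs to a finite flat group scheme;
\item for each $v\notin S$ with $v\nmid\ell$ and $\Nm v\leq N$, the characteristic polynomial of $\rho_N(\Frob_v)$ is the reduction of a Weil polynomial at $v$.
\end{itemize}
This set is finite and computable \cite[\S\S6.1, 6.3]{AL}.

For a presentation $M$ of rank $2g$, let $\Sigma_M$ consist of $S$, the primes above $\ell$, and the primes at which the closure of $X$ in projective space over $\OO_K$ is not smooth. Let $T_M$ be the finite set of primes that Lemma \ref{faltings} attaches to $(2g,K,\Sigma_M,\ell)$. Call $M$ \emph{admissible} if, for each $v\in T_M$, the trace $a_v(M)$ of $\Frob_v$ on $V_\ell(M)$ is an integer of absolute value at most $2g\sqrt{\Nm v}$. By Lemma \ref{traces}, one can test admissibility and compute these integers.

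Say that $\rho_N\in\mathcal R_N$ \emph{matches} an admissible $M$ if, for all $v\in T_M$,
\begin{equation}\label{match}
\Nm v\leq N,\qquad 4g\sqrt{\Nm v}<\ell^N,\qquad \tr\rho_N(\Frob_v)\equiv a_v(M)\pmod{\ell^N}.
\end{equation}

\begin{algo}[$T_{\text{\rm Height}}$]\label{Theight}
On input $(g,K,S)$, for $N=1,2,\dots$:
\begin{enumerate}
\item Compute $\mathcal R_N$.
\item Compute the set $\mathcal M_N$ of admissible presentations of rank $2g$ that are encoded by strings of length at most $N$.
\item If every element of $\mathcal R_N$ matches some element of $\mathcal M_N$, output the maximum of $0$ and the $B(M)$ for $M\in\mathcal M_N$, and halt.
\end{enumerate}
\end{algo}

\subsection{$T_{\text{\rm Shafarevich}}$.}

\begin{algo}[$T_{\text{\rm Shafarevich}}$]\label{Tshaf}
On input $(g,K,S,d)$:
\begin{enumerate}
\item Run $T_{\text{\rm Height}}$ on $(g,K,S)$, and call its output $B$.
\item Apply Lemma \ref{northcott} to $(g,K,S,B)$, obtaining a finite set of abelian varieties.
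\item For each of them, use \cite[\S7.7]{AL} to list the members of its $K$-isogeny class together with their polarizations of degree $d$, up to isomorphism.
\item Output $B$ and the union of these lists.
\end{enumerate}
\end{algo}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}.}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion follows from Lemma \ref{northcott}, because good reduction is invariant under isogeny.

Next assume Conjecture \ref{MT}, and suppose that $T_{\text{Height}}$ halts at stage $N$. Let $A/K$ have dimension $g$ and good reduction outside $S$. After a choice of basis, $A[\ell^N]$ belongs to $\mathcal R_N$, so it matches some $M\in\mathcal M_N$. For $v\in T_M$, the integers $\tr(\Frob_v\mid V_\ell A)$ and $a_v(M)$ are congruent modulo $\ell^N$, and they differ by at most $4g\sqrt{\Nm v}<\ell^N$. So they are equal. Lemma \ref{faltings} and the semisimplicity of $V_\ell A$ give $V_\ell A\cong V_\ell(M)^{\rm ss}$. By Proposition \ref{bounds}, $h(A)\leq B(M)\leq B$. Hence Step 2 of Algorithm \ref{Tshaf} finds the isogeny class of $A$, and Step 3 finds $A$ with each of its polarizations of degree $d$.

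Finally assume both conjectures. Only Step 1 of Algorithm \ref{Tshaf} can fail to terminate. Let $\mathcal U_N\subset\mathcal R_N$ be the set of representations that match no element of $\mathcal M_N$, and suppose that every $\mathcal U_N$ is nonempty.

Reduction modulo $\ell^N$ maps $\mathcal R_{N+1}$ to $\mathcal R_N$. We claim that it maps $\mathcal U_{N+1}$ to $\mathcal U_N$. Indeed, suppose that the reduction of $\rho_{N+1}\in\mathcal R_{N+1}$ matches $M\in\mathcal M_N$. For $v\in T_M$, the trace of $\rho_{N+1}(\Frob_v)$ is represented by an integer of absolute value at most $2g\sqrt{\Nm v}$. By \eqref{match} this integer is $a_v(M)$. So $\rho_{N+1}$ also matches $M$, which proves the claim.

An inverse limit of nonempty finite sets is nonempty. So there is a $\rho\colon G_K\to\GL_{2g}(\Z_\ell)$ whose reduction lies in $\mathcal U_N$ for every $N$. At each prime above $\ell$ it comes from an $\ell$-divisible group \cite[Proposition 2.3.1]{Ray}, and so is crystalline. At every other $v\notin S$ it is unramified, and the characteristic polynomial of Frobenius is a limit of Weil polynomials of degree $2g$. These are finite in number, so it is one of them. Proposition \ref{exists} now gives a presentation $M$ with $V_\ell(M)\cong(\rho\otimes\Q_\ell)^{\rm ss}$. This $M$ is admissible. For large $N$ it lies in $\mathcal M_N$ and is matched by $\rho\bmod\ell^N$, a contradiction.
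\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The Tate conjecture implies Conjecture \ref{MT}, so the first algorithm is that of Theorem \ref{main}. The second is the algorithm of \cite[\S3.2]{AL}, whose only conditional step is a call to a solver for the first problem.
\end{proof}

\section{Some remarks on computability.}\label{sec:comp}

Varieties, morphisms, and cycles are given by equations. An element of $F$ is given by its minimal polynomial and an $\ell$-adic approximation that isolates it. We freely use Gr\"obner bases, over fields and over $\Z$, and the decision and triangulation algorithms of real algebraic geometry \cite{BPR}. As in \cite[\S5.3]{AL}, an object that is known to exist, and that can be recognized, can be found by exhaustive search.

The next lemma is essentially known; see Simpson \cite{Sim} and Poonen--Testa--van Luijk \cite{PTvL}. We recall the constructions.

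\begin{lem}\label{betti}
Given a variety $X\subset\PP^n_K$, one can compute:
\begin{enumerate}
\item for each $\sigma\colon K\to\CC$, the groups $H^i(X_\sigma(\CC),\Z)$ and the rational matrix of any given motivated endomorphism;
\item for each $m\geq1$, the action of $G_K$ on $H^i(X(\CC),\Z/m)$;
\item a $K$-basis of $H^i_{\dR}(X)$ adapted to the Hodge filtration, given by \v{C}ech cocycles for the standard affine cover, and its period matrix at each $\sigma$ to any precision.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Triangulate the varieties involved, compatibly with the given cycles. This yields cohomology rings, cycle classes, and the maps induced by projections. Evaluating \eqref{motivated} is then linear algebra.

(2) Let $U\to X$ be an \'etale cover defined over $K$. Its \v{C}ech complex with coefficients in $\Z/m$ consists of functions on the geometric components of the fibre powers of $U$ over $X$. It is thus an explicit complex of finite Galois modules. To map it to singular cohomology, search for a triangulation of $X(\CC)$ together with continuous semialgebraic sections of $U(\CC)$ over the open stars of the vertices. By \cite{Art} and the comparison theorem, the induced map to $H^i(X(\CC),\Z/m)$ is surjective for some $U$. Here covers defined over $K$ suffice, as one sees by taking fibre products of conjugates. Search for such a $U$.

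(3) The Hodge numbers are computable, and \v{C}ech cocycles for the complexes $\Omega^{\geq b}$ can be enumerated. Linear independence of their classes is certified by a nonzero minor of the period matrix. So it suffices to approximate the periods of a given cocycle.

The functions $\max\bigl(0,\,|x_a|^2/\sum_b|x_b|^2-1/(2n+2)\bigr)^3$, divided by their sum, form a semialgebraic $C^2$ partition of unity subordinate to the standard cover. The collating formula \cite[Proposition 9.5]{BT} turns the cocycle into a closed form with semialgebraic $C^1$ coefficients. By cell decomposition, its integral over a semialgebraic cycle is a signed sum of volumes of bounded semialgebraic sets. Such a set has boundary of measure zero, so counting small cubes gives upper and lower bounds that converge to its volume.
\end{proof}

A flat projective scheme $\YY$ over the ring of integers of a number field or a $p$-adic field is called \emph{semistable} if it is regular, its generic fibre is smooth, and its closed fibres are reduced divisors with normal crossings. We write $\omega^b$ for its sheaf of relative logarithmic $b$-forms. This sheaf is locally free, and it agrees with $\Omega^b$ on the smooth locus, whose complement has codimension at least two. It is therefore the double dual of $\Omega^b$.

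\begin{lem}\label{models}
Given a geometrically connected variety $X\subset\PP^n_K$ and finitely many classes $\beta_i\in H^r(X,\Omega^{r-1})$, represented by \v{C}ech cocycles, one can compute:
\begin{itemize}
\item a finite extension $K'/K$, and a semistable $\YY/\OO_{K'}$ with geometrically connected generic fibre $Y$;
\item a generically finite surjection $\varphi\colon Y\to X_{K'}$, and its degree $\delta$;
\item an integer $t\geq1$ that kills the torsion in all the groups $H^a(\YY,\omega^b)$;
\item an integer $D\geq1$ such that each $D\varphi^*\beta_i$ comes from $H^r(\YY,\omega^{r-1})$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal X$ be the closure of $X$ in $\PP^n_{\OO_K}$. By de Jong \cite[Theorem 8.2]{dJ} there is an alteration $\YY\to\mathcal X$ with $\YY$ as stated, whose closed fibres even have strict normal crossings. One recognizes such a $\YY$ by computing the finitely many nonsmooth fibres and applying Jacobian criteria to their strata. So one can be found by search. The sheaves $\omega^b$ and their cohomology groups are computable from free resolutions over $\Z$, which gives $t$. Finally, choose $D$ so that the cocycles for the $D\beta_i$ consist of K\"ahler forms on the standard charts of $\mathcal X$. Their pullbacks are cochains in $\omega^{r-1}$. They are cocycles because that sheaf is torsion-free.
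\end{proof}

\section{Algorithms for Galois representations.}\label{sec:gal}

\begin{lem}[Faltings {\cite[proof of Satz 5]{Fal}; see \cite[\S6.2]{AL}}]\label{faltings}
Given $(n,K,\Sigma,\ell)$, with $\Sigma$ a finite set of primes of $K$ containing those above $\ell$, one can compute a finite set $T$ of primes outside $\Sigma$ with the following property. If two representations $G_K\to\GL_n(\Q_\ell)$ are unramified outside $\Sigma$ and have the same Frobenius traces on $T$, then their semisimplifications are isomorphic.
\end{lem}

\begin{lem}\label{traces}
Given a presentation $M$ of rank $2g$, a prime $v\notin\Sigma_M$, and $a\in\Z$, one can decide whether $\tr(\Frob_v\mid V_\ell(M))=a$.
\end{lem}

\begin{proof}
Call the trace $\tau$, and let $\Lambda$ be $H^{2r-1}(X(\CC),\Z)$ modulo torsion. The group $H^{2r-1}(X(\CC),\Z)/\ell^N$ embeds in $H^{2r-1}(X(\CC),\Z/\ell^N)$ and surjects onto $\Lambda/\ell^N$, and both maps are $G_K$-equivariant. So Lemma \ref{betti}(2) gives the matrix of a Frobenius element on $\Lambda\otimes\Z_\ell(r)$ to any precision. Lemma \ref{betti}(1) gives the subspace $\ker\eps$ exactly. Hence $\tau\in\Q_\ell$ can be computed to any precision.

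By Deligne \cite{Del}, the eigenvalues of $\Frob_v$ on $H_\ell$ are the numbers $(\Nm v)^r/\alpha$, where $\alpha$ runs over the roots of a monic integer polynomial of degree $\dim H$ whose roots all have absolute value $(\Nm v)^{r-1/2}$. The finitely many such polynomials can be listed, and $\tau$ is a sum of $2g$ of the eigenvalues. We can therefore compute a nonzero $Q\in\Z[x]$ with $Q(\tau)=Q(a)=0$. Compute a positive lower bound for the $\ell$-adic distance between distinct roots of $Q$, and compare $\tau$ with $a$ to a finer precision than that.
\end{proof}

\section{Algorithms for abelian varieties.}\label{sec:av}

We first fix the normalization of the height. Let $A/K$ have dimension $g$. For each place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value on $\Q$, and put $n_v=[K_v:\Q_v]$. For finite $v$ and $\xi\in\Lie A$, put
\[|\xi|_v=\max_\alpha|\langle\alpha,\xi\rangle|_v,\]
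where $\alpha$ runs over the invariant differentials on the N\'eron model of $A$ over a finite extension of $K_v$ over which $A$ is semistable. This induces a norm on $\det\Lie A$. For archimedean $v$, given by $\sigma\colon K\to\CC$, let $|\xi_1\wedge\dots\wedge\xi_g|_v^2$ be the volume of the parallelotope spanned by the $\xi_j$ and the $\sqrt{-1}\,\xi_j$, divided by the covolume of $H_1(A_\sigma(\CC),\Z)$. Then, for any nonzero $\xi\in\det\Lie A$,
\begin{equation}\label{hdef}
h(A)=\frac1{[K:\Q]}\sum_vn_v\log|\xi|_v.
\end{equation}
This height is additive on products. We use three further facts.
\begin{itemize}
\item An isogeny of degree $n$ changes $h$ by at most $\frac12\log n$ \cite{Fal}.
\item Bost's bound: $h(A)\geq-\frac g2\log(2\pi^2)\geq-2g$ \cite[Appendice]{GR1}.
\item The isogeny estimate of Masser--W\"ustholz \cite{MW}, in the explicit form of \cite[Th\'eor\`eme 1.4]{GR2}: there is a computable integer $\kappa(g,K,B)$ such that, if $h(A)\leq B$, then every abelian variety $K$-isogenous to $A$ is the target of a $K$-isogeny from $A$ of degree at most $\kappa(g,K,B)$.
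\end{itemize}

The next lemma is a standard effective form of the Northcott property.

\begin{lem}\label{northcott}
Given $(g,K,S,B)$, one can compute a finite set of $g$-dimensional abelian varieties over $K$ with good reduction outside $S$ that meets the $K$-isogeny class of every such variety $A$ with $h(A)\leq B$.
\end{lem}

\begin{proof}
By Zarhin's trick, $P=(A\times A^\vee)^4$ has a principal polarization over $K$. It is isogenous to $A^8$, so $h(P)$ is bounded computably. Over $\Qbar$, choose a symmetric line bundle representing the polarization, and a symmetric theta structure on its sixteenth power. The number of choices is bounded explicitly in terms of $g$, and so is the degree over $K$ of the resulting theta-null point. By the comparison of Bost and David, made explicit in \cite[Corollary 1.3]{Paz}, the Weil height of this point is bounded computably in terms of $g$ and $h(P)$. So the point lies in a computable finite set.

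The theta-null point determines $P_{\Qbar}$ through Riemann's quadratic relations (\cite{Mum}; see \cite[\S12]{AL}). For each point of our finite set, test whether these quadrics define a smooth connected variety of dimension $8g$ that contains the point and has trivial tangent bundle. If they do, the variety is abelian, and we find its group law by search. We obtain abelian varieties $P_1,\dots,P_k$ over number fields, one of which is isomorphic to $P$ over $\Qbar$.

Compute a number field $L\supset K$ over which the $P_j$ and their $3$-torsion points are defined, and which contains every extension of $K$ of degree at most $|\GL_{16g}(\Z/3)|$ that is unramified outside $S$ and $3$. Homomorphisms between abelian varieties are defined over the field generated by their $3$-torsion \cite{Sil}, so $P_L\cong(P_j)_L$ for some $j$. Hence $A$ is a $K$-isogeny factor of $\Res_{L/K}(P_j)_L$. Decompose these Weil restrictions into $K$-simple factors \cite[\S\S7.4, 8.2]{AL}, form all products of factors that have dimension $g$, and keep those with good reduction outside $S$ \cite[\S7.3]{AL}.
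\end{proof}

\section{Hodge--Tate norms.}\label{sec:HT}

Fix a prime $p$. Put $C=\CC_p$, with $|p|=1/p$, and $\varpi=\zeta_p-1$, so that $|\varpi|=p^{-1/(p-1)}$. We choose a generator of $\Z_p(1)$ and suppress Tate twists. Varieties in this section are defined over finite extensions of $\Q_p$, and their cohomology is taken after base change to $C$.

\subsection{Definition and functoriality.}

Let $Y$ be a variety, and let $\mu$ be the projection from the pro-\'etale site to the \'etale site of the adic space of $Y_C$. We use the following results of Scholze \cite[\S3]{Sch}; see also \cite[Theorem 13.3]{BMS}.
\begin{itemize}
\item The kernel and cokernel of $H^i(Y,\Z_p)\otimes\OO_C\to H^i(Y_\proet,\Ohat^+)$ are killed by the maximal ideal of $\OO_C$.
\item There are functorial, multiplicative isomorphisms $R^b\mu_*\Ohat\cong\Omega^b$. They send the Kummer class of a unit $u$ to $\dlog u$.
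\item The resulting Leray spectral sequence $H^a(Y,\Omega^b)\Rightarrow H^{a+b}(Y,\Q_p)\otimes C$ degenerates.
\end{itemize}
Thus $H^i(Y,\Q_p)\otimes C$ has an increasing filtration $\Fil_\bullet$ with $\gr_b=H^{i-b}(Y,\Omega^b)$.

\begin{defn}
Give $H^{a+b}(Y,\Q_p)\otimes C$ the norm whose unit ball is the image of $H^{a+b}(Y,\Z_p)\otimes\OO_C$. Restrict this norm to $\Fil_b$. The quotient norm on $H^a(Y,\Omega^b)$ is the \emph{Hodge--Tate norm}, written $\|\cdot\|$.
\end{defn}

\begin{lem}\label{functorial}
A motivated map $\gamma$ respects $\Fil_\bullet$, up to the shift given by its Tate twist, and it induces its Hodge realization on the graded pieces. In addition:
\begin{enumerate}
\item If $\gamma$ preserves the lattices given by $\Z_p$-cohomology, then $\|\gamma\beta\|\leq\|\beta\|$ for all $\beta$. If it is an isomorphism of these lattices, equality holds.
\item If $Y$ is geometrically connected of dimension $n$, then the Serre duality pairing of $\alpha\in H^a(Y,\Omega^b)$ and $\beta\in H^{n-a}(Y,\Omega^{n-b})$ satisfies $|\langle\alpha,\beta\rangle|\leq\|\alpha\|\,\|\beta\|$.
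\end{enumerate}
\end{lem}

\begin{proof}
The Leray spectral sequence is functorial and multiplicative. The Kummer map $\OO^\times[-1]\to R\mu_*\Ohat$ factors through $\tau_{\leq1}R\mu_*\Ohat$ and induces $\dlog$ in degree one. So the \'etale first Chern class of a line bundle lies in $\Fil_1$, and its graded class is the Hodge first Chern class. Here we fix once and for all the signs, depending only on $(a,b)$, that make the identification of $\gr$ with Hodge cohomology a ring isomorphism with this property.

Pullback to a flag bundle is injective on Hodge cohomology, and hence is strict for $\Fil_\bullet$. By the splitting principle, the statement about first Chern classes extends to Chern characters of vector bundles. It therefore extends to all algebraic cycles, whose classes are rational combinations of components of Chern characters. Applied to a point, this shows that the two trace maps agree.

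It follows that the Poincar\'e pairing is filtered and induces the Serre pairing, which is perfect, on the graded pieces. Pushforward is the adjoint of pullback, so it too is filtered and induces pushforward in Hodge cohomology. The hard Lefschetz isomorphisms are filtered and bijective on graded pieces, so the same is true of their inverses. This covers every operation in the definition of a motivated map, and proves the first assertion.

The inequality in (1) now follows from the definition of a quotient norm. If $\gamma$ is an isomorphism of lattices, it is an isomorphism of Hodge structures, so it is bijective on graded pieces. Its inverse is then filtered, which gives equality. For (2), lift $\alpha$ to $\Fil_b$ and $\beta$ to $\Fil_{n-b}$, and use that the Poincar\'e pairing is $\Z_p$-valued on $\Z_p$-cohomology.
\end{proof}

\subsection{Comparison with a semistable model.}

\begin{lem}\label{upper}
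Let $L\subset C$ be a finite extension of $\Q_p$, and let $\YY/\OO_L$ be semistable with generic fibre $Y$. Suppose that $t\in\Z^+$ kills the torsion in all the groups $H^i(\YY,\omega^j)$. If $\beta\in H^a(Y,\Omega^b)$ comes from $H^a(\YY,\omega^b)$, then
\[\|\beta\|\leq|\varpi t|^{-b}.\]
\end{lem}

\begin{proof}
Let $\mathfrak Y$ be the $p$-adic completion of $\YY_{\OO_C}$, and let $\nu\colon Y_\proet\to\mathfrak Y_\et$ be the projection. Put $\mathcal K=R\nu_*\Ohat^+$ and $\widetilde\Omega=L\eta_\varpi\mathcal K$, where $L\eta$ is the d\'ecalage functor. By \cite[Lemma 6.4]{BMS} and \cite[Theorem 4.11]{CK}, which extends \cite[Theorem 8.3]{BMS} to the semistable case,
\begin{equation}\label{CK}
\mathcal H^j(\widetilde\Omega)\cong\mathcal H^j(\mathcal K)/\mathcal H^j(\mathcal K)[\varpi]\cong\omega^j.
\end{equation}
We trivialize the Breuil--Kisin twist in those references so that the second isomorphism sends cup products of Kummer classes of local coordinates to wedge products of their logarithmic differentials. It is then compatible with $R^j\mu_*\Ohat\cong\Omega^j$. There is a natural map $\widetilde\Omega\to\mathcal K$ \cite[Lemma 6.10]{BMS}. Under the first isomorphism of \eqref{CK}, it induces multiplication by $\varpi^j$ on $\mathcal H^j$.

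By formal GAGA and flat base change, the hypercohomology spectral sequence of $\widetilde\Omega$ has
\[E_2^{ij}=H^i(\YY,\omega^j)\otimes_{\OO_L}\OO_C.\]
Through $\mathcal K$, it maps to the Leray spectral sequence of $\mu$, and the map on $E_2^{ij}$ is $\varpi^j$ times the evident one. This map becomes an isomorphism when $p$ is inverted, and its target degenerates. So every differential of $E_\bullet$ has torsion image. Consequently the torsion of $E_{k+1}$ is a subquotient of the torsion of $E_k$, and $t$ kills the torsion on every page.

Only the $b$ differentials $d_2,\dots,d_{b+1}$ can be nonzero on the term of bidegree $(a,b)$, and each is killed by $t$. Hence $t^b\beta$ survives, and it is the leading term of a class in $H^{a+b}(\mathfrak Y,\tau_{\leq b}\widetilde\Omega)$. Let $x$ be the image of this class in $H^{a+b}(Y,\Q_p)\otimes C$. Then $x\in\Fil_b$, and its graded class is $\varpi^bt^b\beta$. Moreover $x$ comes from $H^{a+b}(Y_\proet,\Ohat^+)$. So $cx$ lies in the unit ball whenever $|c|<1$, which means that $x$ has norm at most one. Thus $\|\varpi^bt^b\beta\|\leq1$.
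\end{proof}

\subsection{Comparison with a N\'eron model.}

For the unknown abelian variety we need an inequality in the opposite direction, with a constant that depends only on the dimension. Put $c_g=3^{8g}(8g)!$.

\begin{prop}\label{neron}
Let $A$ be an abelian variety of dimension $g$ over a finite extension $L$ of $\Q_p$. Let $\xi\in\Lie A=H^g(A,\Omega^{g-1})$, and let $|\xi|$ be its norm as defined in Section \ref{sec:av}. Then
\[|\xi|\leq|c_g\varpi|^{-1}\,\|\xi\|.\]
\end{prop}

\begin{proof}
Neither side changes when we enlarge $L$. Let $P=(A\times A^\vee)^4$, of dimension $n=8g$, and let $\theta$ be the class of a principal polarization of $P$. The class $3\theta$ is very ample. After enlarging $L$, we can cut out a smooth geometrically connected curve $\iota\colon Z\hookrightarrow P$ of class $(3\theta)^{n-1}$. Enlarge $L$ again so that $A$ is semistable and $Z$ has a semistable model $\mathcal Z$.

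Let $\alpha$ be an invariant differential on the N\'eron model of $A$. By Lemma \ref{functorial}(2), it suffices to show that $\|\alpha\|\leq|c_g\varpi|^{-1}$. Let $q\colon P\to A$ be the first projection. It has a section, so $\|\alpha\|\leq\|q^*\alpha\|$ by Lemma \ref{functorial}(1).

By the N\'eron mapping property, $q\iota$ extends to the smooth locus of $\mathcal Z$. So $\iota^*q^*\alpha$ is regular there, and it extends across the remaining points, which have codimension two, to a section of $\omega^1$. The groups $H^i(\mathcal Z,\omega^j)$ of a semistable curve are torsion-free. Lemma \ref{upper} therefore gives $\|\iota^*q^*\alpha\|\leq|\varpi|^{-1}$.

Finally, $\iota_*\iota^*$ is cup product with $(3\theta)^{n-1}$. Since $\theta$ is principal, cup product with $\theta^{n-1}/(n-1)!$ is an isomorphism $H^1(P,\Z_p)\to H^{2n-1}(P,\Z_p)$. By Lemma \ref{functorial}(1),
\[|3^{n-1}(n-1)!|\cdot\|q^*\alpha\|=\|\iota_*\iota^*q^*\alpha\|\leq\|\iota^*q^*\alpha\|\leq|\varpi|^{-1}.\]
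As $3^{n-1}(n-1)!$ divides $c_g$, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{height}.}\label{sec:height}

Put $H=H^{2r-1}(X)(r)$ and $N=\bigcap_i\ker\eps_i$. If $\dim H/N$ is zero or odd, output $0$. Otherwise write $\dim H/N=2g$.

\subsection{Computation of the bound.}

By Lemma \ref{betti}(3), compute a $K$-basis $\beta_1,\dots,\beta_s$ of $H^r(X,\Omega^{r-1})$. Apply Lemma \ref{models} to it, obtaining $K',\YY,\varphi,\delta,t,D$. Compute an integer $b_X\geq1$ such that $X$ has good reduction at all primes not dividing $b_X$. Set
\[\Delta=c_g\,\delta\,D\,t^{r-1}\cdot b_X\cdot|\mathrm{disc}\,K|\cdot(r+1)!.\]

For each $\sigma\colon K\to\CC$, let $\Lambda_\sigma$ be $H^{2r-1}(X_\sigma(\CC),\Z(r))$ modulo torsion, and let $N_\sigma\subset\Lambda_\sigma$ be the common kernel of the $\eps_i$. Compute a basis $\lambda_{\sigma,1},\dots,\lambda_{\sigma,2g}$ of $\operatorname{Hom}(\Lambda_\sigma/N_\sigma,\Z)$. Write $\mathrm F^\bullet$ for the Hodge filtration. By the Hodge decomposition, the natural map
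\[\Lambda_\sigma\otimes\RR\longrightarrow U_\sigma:=\bigl(H^{2r-1}_{\dR}(X)/\mathrm F^r\bigr)\otimes_{K,\sigma}\CC\]
is an isomorphism of real vector spaces. We use it to regard the $\lambda_{\sigma,a}$ as real linear forms on $U_\sigma$. The classes $\beta_j\in\mathrm F^{r-1}/\mathrm F^r$ lie in $U_\sigma$. By Lemma \ref{betti}(3), the matrix of this isomorphism can be approximated to any precision, and hence so can its inverse. We can therefore compute an integer $\Xi\geq1$ with
\[|\lambda_{\sigma,a}(\beta_j)|\leq\Xi\quad\text{and}\quad|\lambda_{\sigma,a}(\sqrt{-1}\,\beta_j)|\leq\Xi\qquad\text{for all }\sigma,a,j.\]

Compute integers
\[B_0\geq g(r+1)\log\Delta+g\log(2g\Xi),\qquad B\geq B_0+\tfrac12\log\kappa(g,K,B_0)+2g,\]
and output $B$.

\subsection{Verification of the bound.}

Let $A$ and $\gamma$ be as in the theorem, so that $\dim A=g$.

\emph{Step 1: choice of a lattice.} The image of $H^{2r-1}(X(\CC),\Z(r))$ under $\gamma$ is a lattice in $H_1(A)$. Its $p$-adic completion is $G_K$-stable for every $p$, because all the \'etale realizations of $\gamma$ are equivariant. So it is the integral homology of an abelian variety $A'$ that is $K$-isogenous to $A$. Compose $\gamma$ with the corresponding quasi-isogeny. Then
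\begin{equation}\label{onto}
\gamma\bigl(H^{2r-1}(X_{\Qbar},\Z_p(r))\bigr)=T_pA'\quad\text{for all }p.
\end{equation}
By comparison with \'etale cohomology, $\gamma$ identifies $\Lambda_\sigma/N_\sigma$ with $H_1(A'_\sigma(\CC),\Z)$ for every $\sigma$.

A surjection of Hodge structures is surjective on each Hodge component. So the Hodge realization
\[\gamma\colon H^r(X,\Omega^{r-1})\longrightarrow H^g(A',\Omega^{g-1})=\Lie A'\]
is a surjection of $K$-vector spaces. Renumber the $\beta_j$ so that the vectors $\xi_j=\gamma\beta_j$, for $1\leq j\leq g$, form a basis. Put $\xi=\xi_1\wedge\dots\wedge\xi_g$.

\emph{Step 2: archimedean places.} Let $v$ be given by $\sigma$. The map $\gamma\colon U_\sigma\to\Lie A'\otimes_{K,\sigma}\CC$ is $\CC$-linear. By Step 1, the coordinates of $\gamma u$ in a suitable basis of the period lattice are the numbers $\lambda_{\sigma,a}(u)$. Thus $|\xi|_v^2$ is the absolute value of the determinant of a $2g\times2g$ matrix whose entries are at most $\Xi$ in absolute value. Hence
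\begin{equation}\label{arch}
\log|\xi|_v\leq g\log(2g\Xi).
\end{equation}

\emph{Step 3: a first bound at finite places.} Let $v$ lie above $p$, and choose an embedding $\Qbar\to C$ that induces it. By Lemma \ref{upper},
\[\|D\varphi^*\beta_j\|\leq|\varpi t|^{-(r-1)}.\]
Now $\varphi_*\varphi^*=\delta$. The map $\varphi_*$ preserves $\Z_p$-cohomology, and so does $\gamma$, by \eqref{onto}. Lemma \ref{functorial}(1) gives
\[\|\xi_j\|\leq\|\beta_j\|\leq|\delta D|^{-1}|\varpi t|^{-(r-1)}.\]
By Proposition \ref{neron},
\begin{equation}\label{first}
|\xi_j|_v\leq|c_g\delta Dt^{r-1}|_v^{-1}\,p^{r/(p-1)}\leq|\Delta|_v^{-1}\,p^{r/(p-1)}.
\end{equation}

\emph{Step 4: rounding.} The product of the factors $p^{r/(p-1)}$ over all $p$ diverges, so \eqref{first} is not yet enough. We claim that, for every finite $v$,
\begin{equation}\label{second}
|\xi_j|_v\leq|\Delta|_v^{-(r+1)}.
\end{equation}
If $p\mid\Delta$, this follows from \eqref{first}, because $p^{r/(p-1)}\leq p^r\leq|\Delta|_v^{-r}$.

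Suppose that $p\nmid\Delta$. Then $p>r+1$, so \eqref{first} gives $|\xi_j|_v<p$. Since $X$ has good reduction at $v$, its cohomology with coefficients prime to $p$ is unramified at $v$. By \eqref{onto} and the N\'eron--Ogg--Shafarevich criterion, $A'$ has good reduction at $v$. So the norm on $\Lie A'$ is defined by a lattice over $\OO_{K_v}$. As $K_v/\Q_p$ is unramified and $\xi_j$ is $K$-rational, $|\xi_j|_v$ is an integral power of $p$. It is therefore at most $1$, which proves \eqref{second}.

\emph{Step 5: conclusion.} At a finite place, $|\xi|_v\leq\prod_j|\xi_j|_v$. Insert \eqref{arch} and \eqref{second} into \eqref{hdef} and apply the product formula to $\Delta$. This gives
\[h(A')\leq g(r+1)\log\Delta+g\log(2g\Xi)\leq B_0.\]
Let $A_0$ be a $K$-isogeny factor of $A$, so that $A'$ is $K$-isogenous to $A_0\times A_1$ for some $A_1$. By the three facts recalled in Section \ref{sec:av},
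\[h(A_0)=h(A_0\times A_1)-h(A_1)\leq B_0+\tfrac12\log\kappa(g,K,B_0)+2g\leq B.\]
This proves Theorem \ref{height}.\qed

\renewcommand\refname{References.}
\end{document}
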